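\documentclass[prl,twocolumn,floatfix]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fi}{F_{\text{int}}}
\newcommand{\Si}{S_{\text{int}}}

\begin{document}

\title{Why the interface entropy of a spin glass grows as the square root of temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at low temperature $T$ the mean square interface entropy of
the three-dimensional Gaussian Edwards-Anderson spin glass is $T$ times the
interface area, up to constants and a factor $\ln^2(1/T)$, over a range of
sizes that diverges as $T\to0$. Given the usual scaling of the stiffness and
the area, this determines the overlap length up to a logarithm.
\end{abstract}
\maketitle

The droplet and scaling theories of spin glasses \cite{FH86,BM87} predict
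that a temperature shift $\Delta T$ reorganizes the ordered state beyond an
overlap length $L^*$, which is set by the ratio of the free energy of an
interface to its entropy. Aspelmeier, Bray and Moore \cite{ABM02} estimated
$L^*$ numerically and found it to be large. From Migdal-Kadanoff
renormalization, cubic samples of size $L\le4$, and a picture of independent
two-level systems, they also concluded that the interface entropy is
proportional to $\sqrt T$, and not to $T$ as had been argued
\cite{HF86}. Later simulations support the predicted scaling
\cite{Sasaki05,KK07,Wang15}, and the $\sqrt T$ law is used in their analysis
\cite{KK07}. There are now proofs of temperature chaos in mean-field models
\cite{AL26} and directed polymers \cite{GGH26}, and of zero-temperature bond
chaos on the cubic lattice \cite{Chatterjee23}. To our knowledge, however,
the $\sqrt T$ law has remained heuristic for the Edwards-Anderson model. In
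this Letter we prove it, up to a logarithm, together with the proportionality
of the entropy to the square root of the interface area. We assume neither an
ordered phase nor independence of the excitations. Scaling assumptions enter
only at the end, when the result is converted into a length.

Take Ising spins $s_i$ on the cubic torus of side $L\ge8$, with $N=3L^3$
independent standard Gaussian couplings $J_e$ and $\beta=1/T$. We compare
periodic with antiperiodic boundary conditions, in place of the fixed ones of
\cite{ABM02}. For a bond $e=(i,j)$ put $\sigma_e=s_is_j$ in the periodic
system. In an independent antiperiodic replica with the same couplings, let
$\tau_e$ be the same product, with its sign reversed if $e$ crosses a fixed
plane, the seam. The seam can be moved by relabeling spins. The partition
functions are $Z^+=\sum e^{\beta J\cdot\sigma}$ and
$Z^-=\sum e^{\beta J\cdot\tau}$. Angle brackets, $\Var$ and $\Cov$ are
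thermal, and $\E$ averages over $J$. We set
\begin{equation}
\Fi=-T\ln(Z^+/Z^-),\qquad \Si=-\partial\Fi/\partial T,
\end{equation}
and $F(T)^2=\E\Fi^2$, $S(T)^2=\E\Si^2$. The interface area is defined by bond
perturbation, as in \cite{BM87,ABM02}:
\begin{equation}
A=\E\sum_e D_e^2,\quad
D_e=-\frac12\frac{\partial\Fi}{\partial J_e}
=\frac{\langle\sigma_e-\tau_e\rangle}{2}.
\end{equation}
At $T=0$ it is the mean number of bonds in the domain wall.

Our main result is the following. There are absolute constants $c,C,T_0>0$
such that for $T\le T_0$, with $\lambda=\ln(1/T)$,
\begin{equation}
\label{main}
c\,TA\;\le\;S(T)^2\;\le\;C\,T\lambda^2A,
\end{equation}
whenever
\begin{equation}
\label{window}
A\ge3TL^3\quad\text{and}\quad L\le e^{1/T}.
\end{equation}
The first condition says that the interface has at least of the order of as
many bonds as are thermally excited in the whole sample. We shall see that
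\eqref{window} always holds for $L\le1/(5T)$. Without any condition on $L$ or
$A$ we prove, for $T\le T_0$,
\begin{equation}
\label{upper}
S(T)^2\le C\,T\lambda^2\,(A+TL^3).
\end{equation}
At every temperature we also obtain the explicit bounds
\begin{equation}
\label{explicit}
S(T)^2\le2\mathcal C,\qquad S(T)^2\le3g(T)L^3<1.6\,L^3,
\end{equation}
where $\mathcal C=\beta^2\E\Var(J\cdot\sigma)$ is the mean heat capacity and
$g(T)=\sqrt{2/\pi}\;T\operatorname{arsinh}(1/T)/\sqrt{1+T^2}$. Below, $c$ and
$C$ may change from line to line.

We first separate the interface from the bulk excitations. Call two bonds
adjacent if they share a plaquette, so that each bond has 12 adjacent bonds.
The product of the $\sigma_e$ around a plaquette is 1, and so is that of the
$\tau_e$. Each connected component of the set $\{e:\sigma_e\ne\tau_e\}$
therefore meets every plaquette in an even number of bonds. Such a component
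either bounds a set of sites (a droplet), or meets each of the $L^2$ straight
loops that wind around the torus in some direction. Let $\Gamma$, the wall, be
the union of the components of the second kind. It is not empty, because the
boundary conditions differ, and each of its components has at least $L^2$
bonds. Put $v_e=\sigma_e-\tau_e$ for $e\in\Gamma$ and $v_e=0$ otherwise.

Flipping all the droplets in both replicas, a cluster move of the type
introduced by Houdayer \cite{Houdayer01}, preserves the Boltzmann weight and
$v$, and reverses $\sigma-\tau-v$. Hence
\begin{equation}
\label{swap}
\langle v\rangle=2D,\qquad \Cov v\le\Cov\sigma+\Cov\tau,
\end{equation}
the second relation being between covariance matrices. We shall repeatedly
use the fact that
\begin{equation}
\label{cavity}
\begin{split}
\langle\sigma_e\rangle&=\tanh\beta(J_e+h_e^+),\\
\langle\tau_e\rangle&=\tanh\beta(J_e+h_e^-),
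\end{split}
\end{equation}
with $h_e^\pm$ independent of $J_e$. The Gaussian density $\gamma$ is at most
$1/\sqrt{2\pi}$, so $\E\Var\sigma_e$ and $\E\Var\tau_e$ are at most
$2T/\sqrt{2\pi}$. Since $4\langle|\Gamma|\rangle=\sum_e(4D_e^2+\Var v_e)$,
it follows that
\begin{equation}
\label{area}
L^2\le\E\langle|\Gamma|\rangle\le A+1.2\,TL^3.
\end{equation}
In particular \eqref{window} holds for $L\le1/(5T)$.

The upper bounds rest on the Brascamp-Lieb inequality \cite{BL76}. If a
probability density on $\mathbb R^N$ is proportional to $e^{-U}$, with $U$
smooth and $U''>0$, the variance of a smooth function $Y$ is at most the mean
of $\nabla Y\cdot(U'')^{-1}\nabla Y$. We apply it to the couplings
conditioned on a Gibbs sample, a device used for mean-field and long-range
models in \cite{BoursierMourrat26,LongRange26}. Given $(\sigma,\tau)$, the law
of $J$ has
\begin{equation}
U=\tfrac12|J|^2+\ln Z^++\ln Z^--\beta J\cdot(\sigma+\tau),
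\end{equation}
so that $U''=1+M$ with $M=\beta^2(\Cov\sigma+\Cov\tau)$. The reflection
$J_e\to\sigma_e\tau_eJ_e$ exchanges $Z^+$ and $Z^-$ and leaves
$J\cdot(\sigma+\tau)$ unchanged. It thus preserves $U$, while it reverses the
sign of
\begin{equation}
Y=\ln(Z^+/Z^-)-\beta J\cdot v.
\end{equation}
So $Y$ has conditional mean zero. By \eqref{swap}, $\langle Y\rangle=\Si$ and
$\nabla Y=\beta(\langle v\rangle-v)$. Write $M_v=\beta^2\Cov v\le M$ and
$\phi(x)=x/(1+x)$. Applying the inequality and averaging over
$(\sigma,\tau)$ gives
\begin{equation}
\label{trace}
S^2\le\E\langle Y^2\rangle\le\E\Tr M_v(1+M)^{-1}\le\E\Tr\phi(M_v).
\end{equation}
The last trace counts the linearly independent fluctuations of the wall. An
excitation contributes at most 1 however many bonds it flips.

To obtain \eqref{explicit}, repeat the argument with $\sigma-\tau$ in place of
$v$. As $\phi$ is concave and subadditive, \eqref{cavity} gives
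\begin{equation}
\label{volume}
\begin{split}
S^2+2\mathcal C&\le\E\Tr\phi(M)\le\sum_e\E\,\phi(M_{ee})\\
&\le\frac{2NT}{\sqrt{2\pi}}\int\frac{dx}{1+T^2\cosh^2x}=2Ng(T).
\end{split}
\end{equation}
The function $\Si$ is itself odd under the reflection. Its gradient is
$-\beta^2\Cov(\sigma+\tau,J\cdot(\sigma-\tau))$, and
$\beta^2\Cov(\sigma+\tau)=M$. By the Cauchy-Schwarz inequality,
\[
\nabla\Si\cdot(1+M)^{-1}\nabla\Si\le\beta^2\Var J\cdot(\sigma-\tau).
\]
Hence $S^2\le2\mathcal C$, and then \eqref{volume} yields $S^2\le Ng$. With
$1/T=\sinh y$ one has $g=\sqrt{2/\pi}\,y/\cosh y<0.53$, which completes the
proof of \eqref{explicit}.

We now prove \eqref{upper} by counting the fluctuations in \eqref{trace}.
Identify each bond with a unit vector of $\mathbb R^N$ and introduce the
seminorm
\begin{equation}
\|a\|^2=\Var(a\cdot\sigma)+\Var(a\cdot\tau)\ge\Var(a\cdot v).
\end{equation}
A bond $e$ is \textit{frozen} if $\|e\|\le T^4$ and \textit{active} if
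$\|e\|\ge T^2/2$. Adjacent bonds $e,f$ are \textit{tied} if $\|e+f\|\le T^4$ or
$\|e-f\|\le T^4$. They form an \textit{irregular} pair if they are not tied and
neither is frozen. They form a \textit{contact} if $e$ is active, $f$ is
frozen, and $\langle\sigma_f\rangle\langle\tau_f\rangle<0$. The probabilities
of these events over the disorder satisfy
\begin{align}
P(e\text{ active})&\le CT\lambda,\label{pa}\\
P(e,f\text{ irregular})&\le CT^2\lambda^2,\label{pi}\\
P(e,f\text{ contact})&\le CT\lambda^2(\E D_f^2+T).\label{pc}
\end{align}
The first holds because, by \eqref{cavity}, $e$ can be active only if $J_e$
lies within $CT\lambda$ of $-h_e^+$ or $-h_e^-$.

For \eqref{pi}, call a value of $(\sigma_e,\sigma_f)$, or of
$(\tau_e,\tau_f)$, likely if its thermal probability is at least $T^8/100$.
Consider all differences between two likely values in the same replica. If
they are all parallel, one of the vectors $a=e,f,e\pm f$ is orthogonal to all
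of them. Then $\|a\|^2\le2\cdot3\cdot16\,T^8/100$, and the pair is not
irregular. An irregular pair thus has two nonparallel differences. For each
such difference $k$, the logarithm of the ratio of the two probabilities has
modulus at most $C\lambda$. It equals $\beta k\cdot(J_e,J_f)$ plus a term
independent of $J_e$ and $J_f$. This confines $(J_e,J_f)$ to a bounded number
of parallelograms of area $CT^2\lambda^2$, and \eqref{pi} follows.

For \eqref{pc}, fix all couplings but $J_e$ and suppose there is a contact at
$J_e=j$. One of $\sigma_e,\tau_e$ takes both values with probability at least
$T^4/32$. Let $\epsilon$ be a most probable value of the other. Moving $J_e$
from $j$ in the direction $\epsilon$, by any amount, multiplies no probability
in either replica by more than $32/T^4$. The minority values of $\sigma_f$ and
$\tau_f$ initially have probability at most $T^8/2$, so they stay below $1/4$.
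Thus $|D_f|\ge1/2$ on a half-line whose Gaussian measure is at least
$\gamma(j)/(1+|j|)$. Treating $|j|\le\lambda$ and $|j|>\lambda$ separately, we
find
\[
\gamma(j)\le4(1+\lambda)\,\E_{J_e}D_f^2+T .
\]
The set of such $j$ has length at most $CT\lambda$, which proves \eqref{pc}.

Let $n=\min(L^2,\lfloor1/T\rfloor)$, and measure the distance between bonds by
the length of the shortest chain of ties. Among the bonds with
$\Var v_e>T^4$, choose a maximal set $\mathcal R$ whose mutual distances
exceed $2n$. Each of these bonds $e$ is within distance $2n$ of some
$r\in\mathcal R$, so $\Var(v_e\mp v_r)\le(2nT^4)^2\le T^4$ for one of the
signs. Put $v'_e=\pm v_r$ for these bonds and $v'_e=0$ for all others. Then
$v'$ lies in a subspace of dimension $|\mathcal R|$ that depends only on $J$,
and $\sum_e\Var(v_e-v_e')\le NT^4$. Using $\phi(M_v)\le1$ on this subspace and
$\phi(M_v)\le M_v$ on its orthogonal complement, we get
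\begin{equation}
\label{rank}
\Tr\phi(M_v)\le|\mathcal R|+NT^2 .
\end{equation}

The balls $\mathcal B_r$ of radius $n$ around the bonds $r\in\mathcal R$ are
disjoint. They consist of active bonds, since $T^2-nT^4\ge T^2/2$. We claim
that each ball has at least $n$ bonds, or else contains a bond $e$ that
belongs to an irregular pair or a contact $(e,f)$. Suppose not. Having fewer
than $n$ bonds, $\mathcal B_r$ is closed under ties. Every bond $f$ adjacent
to it from outside must then be frozen, with
$\langle\sigma_f\rangle\langle\tau_f\rangle>0$, so $\sigma_f\ne\tau_f$ has
probability at most $T^8$. But if $r\in\Gamma$, the component of $r$ has at
least $L^2\ge n$ bonds and must contain one of these $f$. Therefore
$\Var v_r\le4\cdot12\,nT^8<T^4$, a contradiction.

The claim and \eqref{pa}--\eqref{pc} give
\begin{equation}
\E|\mathcal R|\le CT\lambda N/n+CT\lambda^2(A+TN).
\end{equation}
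Here $N/n\le2TN+3L$, which is at most $C(A+TL^3)$ by \eqref{area}. Together
with \eqref{trace} and \eqref{rank}, this proves \eqref{upper}, and with it
the upper half of \eqref{main}.

For the lower half we assume \eqref{window} and exhibit two-level systems that
really are independent. The idea is to lock five neighbors of a spin together
with very strong bonds (``super-satisfied'' in the terminology of
\cite{NS01}). The spin can then be summed out as in the decoration
transformation \cite{Fisher59}, and its excitation energy can be varied while
the effective coupling it transmits is held fixed.

Let $x$ be a site, $\nu$ a unit lattice vector, $z=x-\nu$ and $y=x+\nu$. Let
$\delta$ run over the four unit lattice vectors perpendicular to $\nu$. The
eight bonds $(y,y+\delta)$ and $(y+\delta,x+\delta)$ form a tree, the
\textit{cup}, which joins all neighbors of $x$ except $z$. Suppose that these
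bonds are satisfied, i.e.\ $\sigma_e=\operatorname{sgn}J_e$. By the plaquette
constraints, the six bonds at $x$ then have energy $-\sigma_{xy}(a+b\mu)$,
where
\[
\mu=\sigma_{xy}\sigma_{xz},\quad b=J_{xz},\quad
a=J_{xy}+\sum_\delta\pm J_{x,x+\delta},
\]
and the signs are fixed by those of the cup couplings. The same holds for
$\tau$, with the same $a$ and $b$. Define
\begin{equation}
t=a+b,\quad u=a-b,\quad w=T\ln\frac{\cosh\beta t}{\cosh\beta u}.
\end{equation}
Summing over $s_x$ leaves a factor proportional to $e^{\beta w\mu/2}$.

We call $(x,z)$ a \textit{unit} if two conditions hold:

(i) $t>0$, $|u|\le3$, $4\le w\le5$, and $|J_{x,x+\delta}|\le1$ for all four
$\delta$.

(ii) The modulus of each cup coupling exceeds by at least 24 the sum of
$|J_f|$ over the bonds $f$ outside the cup that touch the cup but not $x$.

By (i), $4\le t\le9$, and the five couplings from $x$ to the cup have total
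modulus at most 14. If a cup bond is unsatisfied, flipping the part of the cup
on one side of it lowers the energy by at least 20. Each cup bond of a unit is
therefore unsatisfied with probability at most $e^{-20\beta}$. Let
$\rho_{xz}$ be half the difference between the values of $\langle\mu\rangle$
in the two replicas. We show next that
\begin{equation}
\label{units}
S^2\ge cT\;\E\sum_{\text{units}}\rho_{xz}^2-Ce^{-\beta}.
\end{equation}

Divide the ordered pairs $(x,z)$ into a bounded number of classes, such that
within a class the sites $x$ are more than 10 lattice spacings apart. It is
enough to prove \eqref{units} for one class. Condition both Gibbs measures on
all cups of units of this class being satisfied, and mark the resulting
quantities with a hat. The excluded event has probability
$p\le8L^3e^{-20\beta}\le8e^{-17\beta}$. The conditioning changes each entropy
by at most $2\sqrt p+pL^3$ and each $\rho_{xz}$ by at most $Cp$. Since
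$L^3\le e^{3\beta}$, these errors are covered by the last term of
\eqref{units}.

Let $\mathcal S(\xi)=\ln2\cosh\xi-\xi\tanh\xi$ be the entropy of a spin in a
reduced field $\xi$. The chain rule for entropy gives the exact decomposition
\begin{equation}
\label{chain}
\hat S_{\text{int}}=S_0+\sum_{\text{units}}\hat\rho_{xz}
\left[\mathcal S(\beta t)-\mathcal S(\beta u)\right],
\end{equation}
where $t$ and $u$ vary from unit to unit, and $S_0$ is the interface entropy
of the spins other than the centers $x$. Now fix the set of units, their
values of $w$, and all couplings other than their $J_{xy}$ and $J_{xz}$. This
fixes $S_0$ and every $\hat\rho_{xz}$. The remaining variables $u$ are
independent. Their densities on $[-3,3]$ are bounded above and below by
positive constants, because the couplings in (i) are bounded and
$\partial w/\partial t=\tanh\beta t$ is close to 1. The bracket in
\eqref{chain} is at most $\mathcal S(4)-\mathcal S(1)<-0.36$ for $|u|\le T$,
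and at least $-\mathcal S(2)>-0.1$ for $|u|\ge2T$. Its variance over $u$ is
thus at least $cT$. These variances add, which proves \eqref{units}.

It remains to show that the units carry a fixed fraction of the area. For
each bond $e$ choose a $2\times2\times2$ block of sites $Q$ containing it. Let
$R$ consist of $Q$ and its 24 outer neighbors, and move the seam away from
$R$. Call a bond inner if both its ends lie in $R$. Call $e$ \textit{good} if
$|J_f|\le J_0$ for all bonds $f$ with exactly one end in $R$; the absolute
constant $J_0$ is chosen below. Fix all couplings except the inner ones, with
$e$ good, and let $\E'$ average over the inner couplings. We prove that
\begin{equation}
\label{local}
\E'\sum_{\text{units},\;x\in Q}\rho_{xz}^2\ge c\,\E'D_e^2-Ce^{-20\beta}.
\end{equation}

For a spin pattern $s$ on $R$, let $Z^\pm(s)$ be the partition functions with
this pattern imposed and the inner couplings set to zero. The function
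$\Phi(s)=T\ln[Z^+(s)/Z^-(s)]$ depends only on the 24 outer spins. Put
$\Omega=\max\Phi-\min\Phi$. The quantity $e^{2\beta(h_e^+-h_e^-)}$ is a ratio
of two weighted averages of $e^{\beta\Phi}$, so $|h_e^+-h_e^-|\le\Omega/2$. The
integral
\begin{equation}
\label{tanh}
\int dj\,[\tanh\beta(j+h)-\tanh\beta j]^2=4(h\coth\beta h-T)
\end{equation}
lies between constant multiples of $q(h)=\min(\beta h^2,|h|)$. The lower bound
persists if $j$ is restricted to within $T$ of the interval between 0 and
$-h$, as one sees by treating $|h|\le T$ and $|h|>T$ separately. In particular
$\E'D_e^2\le Cq(\Omega)$.

Changing the outer spins one at a time, we find two patterns $s,s'$ that
differ at a single outer site $z$ and satisfy
$|\Phi(s)-\Phi(s')|\ge\Omega/24$. Let $x$ be the neighbor of $z$ in $Q$. The
cup of $(x,z)$ lies in the connected set $R\setminus\{x,z\}$; extend it to a
spanning tree of that set. Besides $(x,z)$ there are two inner bonds at $z$,
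and we call one of them $f$. Restrict the inner couplings as follows.

The tree bonds $(i,j)$ have sign $s_is_j$. The bonds at $x$ obey (i), the
coupling $J_f$ obeys $|J_f|\le3J_0+5$, and the other inner couplings off the
tree lie in $[-1,1]$. The tree bonds outside the cup have moduli in
$[J_1,J_1+1]$, where $J_1$ is 10 more than the largest possible total modulus
of the non-tree bonds touching $R$. The cup bonds have moduli in
$[J_2,J_2+1]$, with $J_2>J_1$ large enough to ensure (ii). Both $J_1$ and $J_2$
depend only on $J_0$. So the restrictions on the couplings other than $J_f$
have probability at least $c$, and $\gamma(J_f)\ge c$ on its range.

Under these restrictions $(x,z)$ is a unit. By the same flipping argument as
before, the whole tree is satisfied except with probability $Ce^{-20\beta}$.
When it is satisfied, the outer spins take the pattern $s$ or $s'$, up to a
global flip, according to the value of $\mu$. Summing over $s_x$, we find that
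up to an error $Ce^{-20\beta}$ the values of $\langle\mu\rangle$ in the two
replicas are $\tanh\beta(\epsilon J_f+k^\pm)$. Here $\epsilon$ is a fixed sign,
the $k^\pm$ do not depend on $J_f$, and
\[
|k^+-k^-|=\tfrac12|\Phi(s)-\Phi(s')|,\qquad|k^\pm|\le3J_0+4 .
\]
In the last bound, $3J_0$ comes from the three bonds leaving $R$ at $z$, and 4
from $w/2$ and the remaining inner bond at $z$. Integrating over $J_f$ with
\eqref{tanh}, the left side of \eqref{local} is at least
$cq(\Omega/48)-Ce^{-20\beta}$. Since $q(\Omega/48)\ge q(\Omega)/48^2$, this
proves \eqref{local}.

The bonds that are not good are disposed of by a Peierls count. There are at
most $33^mN$ connected sets of $m$ bonds. Goodness depends on the couplings
within a bounded distance, and fails with a probability $p_0$ that tends to
zero as $J_0\to\infty$. Any $m/4$ bonds include $cm$ for which these failures
are independent. The chance that more than a quarter of a given set is not
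good is therefore at most $2^mp_0^{cm}$. Choose $J_0$ so that
$66p_0^c\le1/4$. Then, except with probability $2N4^{-L^2}$, at least three
quarters of every connected set of $L^2$ or more bonds is good, and hence at
least three quarters of $\Gamma$. By \eqref{swap}, $D_e^2\le|D_e|$ is at most
the thermal probability that $e\in\Gamma$. Consequently
\begin{equation}
\label{good}
\E\sum_{e\text{ good}}D_e^2\ge A-\tfrac14\E\langle|\Gamma|\rangle-1\ge\frac A2,
\end{equation}
because \eqref{window} and \eqref{area} give
$64\le\E\langle|\Gamma|\rangle\le1.4A$.

Now sum \eqref{local} over the good bonds and average. Each unit is counted a
bounded number of times, so \eqref{units} and \eqref{good} yield
$S^2\ge cTA-Ce^{-\beta}$. As $A>1$, the last term can be absorbed for
$T\le T_0$. This completes the proof of \eqref{main}.

One consequence requires no further input. Adding independent random
perturbations of strength $\varepsilon$ to the couplings changes $\Fi$, to
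first order, by $2\varepsilon\sqrt A$ in root mean square. A temperature shift
changes it by $S\,\Delta T$. Under \eqref{window}, the two linear responses
are therefore equal for
\begin{equation}
c\sqrt T\,\Delta T\le\varepsilon\le C\lambda\sqrt T\,\Delta T .
\end{equation}
Temperature and bond perturbations act on the interface with the same size
dependence, but the former is weaker by a factor $\sqrt T$, up to the
logarithm. This agrees with the numerical finding that temperature chaos needs
much larger systems than bond chaos \cite{Sasaki05,KK07}.

Following \cite{BanavarBray87,ABM02}, define the overlap length $L^*$ for
$\Delta T\le T$ as the smallest size at which $S\,\Delta T$ reaches $F$. We now
assume, as in those papers, that $F$ and $A$ scale as $L^\theta$ and
$L^{d_s}$, with $\zeta=d_s/2-\theta>0$ and $d_s<3$. The prefactors are taken
to be bounded above and below for $T\le T_0$. Then \eqref{window} holds up to a
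size $L_{\max}$ of order $T^{-1/(3-d_s)}$, and \eqref{main} gives
\begin{equation}
\label{lstar}
c\,\bigl(\lambda\sqrt T\,\Delta T\bigr)^{-1/\zeta}\le L^*\le
C\,\bigl(\sqrt T\,\Delta T\bigr)^{-1/\zeta},
\end{equation}
provided the right side is below $L_{\max}$. With the values $d_s\approx2.6$
and $\theta\approx0.2$ quoted in \cite{KK07}, this covers the range
$T^{2.25}\ll\Delta T\le T$. In this range, neither the $\sqrt T$ law nor the
equality of the temperature and bond chaos exponents is a separate hypothesis.

For two temperatures $T_1<T_2\le T_0$, the root mean square of
$\Fi(T_2)-\Fi(T_1)$ is at most $\int_{T_1}^{T_2}S\,dT$. Under the same
assumptions, and for $L\le L_{\max}(T_2)$, \eqref{upper} bounds this by
\[
C\ln(1/T_2)\,\bigl(T_2^{3/2}-T_1^{3/2}\bigr)L^{d_s/2}.
\]
Up to the logarithm, the interface free energies thus cannot decorrelate
before the length $(T_2^{3/2}-T_1^{3/2})^{-1/\zeta}$ proposed in \cite{KK07}.
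For this finite-difference definition of the overlap length we obtain only the
lower bound.

We have not proved the scaling of $F$ and $A$, which would require
establishing the ordered phase. We expect the factor $\lambda^2$ in
\eqref{main} to be an artifact of the method, and our constants $c$ and $T_0$
are too small to be compared with simulations. The bounds \eqref{explicit} are
free of this last drawback. At any temperature at which $F\ge\Upsilon L^\theta$
they give
\begin{equation}
L^*\ge\left(\frac{\Upsilon}{1.27\,\Delta T}\right)^{1/(3/2-\theta)},
\end{equation}
whatever the fractal dimension of the interface may be. For $\theta=0.2$ and a
shift of one percent of the stiffness $\Upsilon$, this already exceeds 28
lattice spacings.

\end{document}
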